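\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{array}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title[Links, multiplicities and spectra]{Hypersurface singularities with the same rational homology sphere link and different multiplicities and spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,0)\subset(\CC^3,0)$ be an isolated hypersurface singularity whose link $L$ is a rational homology sphere. Mendris and N\'emethi conjectured in \cite{MN} that $\pi_1(L)$ determines the embedded topological type, the equivariant Hodge numbers and the multiplicity of $(X,0)$. We prove that the oriented manifold $L$ determines none of the three. In Theorem~\ref{th:mult} we give, for every even $b\geq4$, two explicit singularities with the same rational homology sphere link and multiplicities $2b+4$ and $3b+3$. Their spectra are different, and for $b\geq6$ so are their log canonical thresholds. In Theorem~\ref{th:many} we prove that there is no bound on the number of spectra which can share one rational homology sphere link. As a consequence, the recovery of the spectrum from Cheeger-Chern-Simons numbers, found in \cite{ACR} for rational double points, does not extend to all hypersurface singularities with rational homology sphere link.
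\end{abstract}
\maketitle

\section{Introduction}

The \textit{link} of a normal surface singularity $(X,0)$ is a compact oriented $3$-manifold $L$, and by Neumann \cite{Neu} it carries the same information as the resolution graph. If $(X,0)$ is a hypersurface in $\CC^3$, it also has invariants defined from its equation, such as the multiplicity, the monodromy and the \textit{spectrum} \cite{St}. A basic problem is to decide which of these can be read from $L$. In \cite[Theorem~6.8]{ACR} Arciniega-Nev\'arez, Cisneros-Molina and Romano-Vel\'azquez recover the spectrum of each rational double point from the Cheeger-Chern-Simons numbers of its link and its fundamental cycle. They present this as an empirical fact which they hope will become a theorem.

Some restriction on $L$ is necessary, since $x^3+y^7+z^{21}$ and $x^4+y^5+z^{20}$ have the same link. The usual restriction is that $L$ be a rational homology sphere. Under this hypothesis, Mendris and N\'emethi conjectured in 2002 that \textit{the fundamental group of the link of an isolated hypersurface singularity determines its embedded topological type, its equivariant Hodge numbers (hence its spectrum) and its multiplicity} \cite{MN}. They proved this for weighted homogeneous singularities and for suspensions of irreducible plane curves. It holds for double points by Laufer \cite{La2} and for Newton non-degenerate singularities by Braun and N\'emethi \cite{BN}. A companion conjecture, on the multiplicity of $\mathbb{Q}$-Gorenstein singularities, was disproved by Luengo, Melle and N\'emethi in \cite{LMN} using singularities which are not all hypersurfaces. Braun and N\'emethi expected pathologies for hypersurfaces too, but we know of no earlier counterexample to any of the three assertions.

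In this article we disprove all three. Set $c=5^5/4^4$ and
\begin{equation*}
G(y,z,w)=(z^3-yw)^5-z^4w^4+w^9+y^{71}.
\end{equation*}
Then the polynomials
\begin{equation}\label{eq:example}
\begin{aligned}
F_1&=G\bigl(y,\,z,\,x^7+(z-cy^4)(y^2+z)\bigr),\\
F_2&=G\bigl(y,\,z,\,x^7+(z-cy^4)y^2+y^8\bigr)
\end{aligned}
\end{equation}
define isolated singularities with \textit{the same rational homology sphere link}, with \textit{multiplicities $12$ and $15$}, and with different spectra and embedded topological types. In Theorem~\ref{th:mult} we give an infinite family of such pairs. In it the difference of the multiplicities is unbounded, and even the smallest spectral number can change. In Theorem~\ref{th:many} we construct, for every $r$, a rational homology sphere which is the link of $r+1$ hypersurface singularities with pairwise different spectra.

The examples are cyclic covers of a surface $S\subset\CC^3$, branched along its intersection with a smooth surface. Such a cover is again a hypersurface. When the degree is a large prime, its link depends only on the topology of the branch curve \textit{in $S$}, while its multiplicity and monodromy detect the branch curve \textit{as a plane curve} (Proposition~\ref{prop:cover}). We choose $S$ so that a weighted blow-up has a single rational exceptional curve $C$, and we permute the singularities of the branch curve among several smooth points of $C$. The resolution graph cannot tell these points apart, but the embedding in $\CC^3$ can.

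The surfaces $S$ are weighted analogues of the superisolated singularities with rational cuspidal tangent cone used in \cite{LMN}; weighted constructions of this kind are studied in \cite{ACM}. The curve $C$ of Section~\ref{sec:mult} compactifies an algebraic annulus of the kind studied by Borodzik and \.Zo\l\k{a}dek \cite{BZ}. The idea of exchanging pieces of a graph while preserving an invariant appears, for Seifert forms of plane curves, in the work of Du Bois and Michel \cite{DM}.

Finally, in Section~\ref{sec:ccs} we deduce that the Cheeger-Chern-Simons numbers and the fundamental cycle do not determine the spectrum, and we point out the questions which our examples leave open.

\section{Invariants of hypersurface singularities}

In this section we fix notation and collect the known results which we use. All germs are taken at the origin.

\subsection{Links and resolution graphs}\label{ssec:graphs}

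Let $S$ be a normal surface singularity. Its link is the plumbed manifold of the dual graph of any good resolution \cite{Neu}. It is a rational homology sphere if and only if the graph is a tree and all exceptional curves are rational. For instance, if $p,q,r$ are pairwise coprime, the link of $x^p+y^q+z^r$ is an integral homology sphere. Adding terms of higher weighted degree does not change this link.

Let $f$ be a function on $S$ with reduced zero locus. We denote by $\Gamma(S,f)$ the dual graph of a good embedded resolution of $f$. Each vertex $v$ is decorated with a genus, a self-intersection and the multiplicity $m_v$ of $f$. Each branch of $\{f=0\}$ gives an arrow of multiplicity $1$. The \emph{valency} $\delta_v$ counts edges and arrows, and $v$ is a \emph{node} if $\delta_v\geq3$.

\begin{theorem}[{\cite{Ne}, \cite[\S3.3]{MN}}]\label{th:graphcover}
Suppose that the link of $S$ is a rational homology sphere. Then $\Gamma(S,f)$ and $n$ determine a resolution graph of $\{x^n=f\}\subset\CC\times S$. Over a vertex $v$ it has $\gcd(M_v,n)$ vertices, where $M_v$ is the greatest common divisor of $m_v$ and the adjacent multiplicities $m_{v'}$. Their genus $\gamma$ satisfies
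\begin{equation*}
(2-2\gamma)\gcd(M_v,n)=(2-\delta_v)\gcd(m_v,n)+\sum_{v'}\gcd(m_v,m_{v'},n).
\end{equation*}
Over an edge or arrow $vv'$ it has $\gcd(m_v,m_{v'},n)$ chains of rational curves.
\end{theorem}

\subsection{Monodromy and spectrum}

Let $F$ be a polynomial in $N$ variables with $F(0)=0$. Denote by $\Lambda_k(F)$ the Lefschetz number of the $k$-th power of the monodromy of its Milnor fibre. The \emph{zeta function} of $F$ is
\begin{equation*}
\zeta_F(t)=\exp\Bigl(-\sum_{k\geq1}\Lambda_k(F)\,t^k/k\Bigr).
\end{equation*}
By Denef and Loeser \cite[Theorem~1.1]{DL} we have
\begin{equation}\label{eq:DL}
\Lambda_k(F)=\chi\bigl\{\gamma\in(t\CC[t]/t^{k+1})^N\ \big|\ F(\gamma)\equiv t^k \bmod t^{k+1}\bigr\}.
\end{equation}

\begin{remark}\label{rem:zeta}
For an isolated singularity in $\CC^3$, knowing $\zeta_F$ is equivalent to knowing the characteristic polynomial of the monodromy. This polynomial is an invariant of the embedded topological type \cite{Le}. Its roots are the numbers $\exp(2\pi i\alpha)$, with $\alpha$ in the spectrum, and the spectrum is determined by the equivariant Hodge numbers. Hence, singularities with different zeta functions have different spectra, equivariant Hodge numbers and embedded topological types.
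\end{remark}

For plane curves we use two standard rules. By A'Campo \cite{AC}, after a sequence of point blow-ups the zeta function is a product. Each exceptional curve $E$ of multiplicity $m$ contributes $(1-t^m)^{\chi(E^\circ)}$, where $E^\circ$ is $E$ minus the other components of the total transform. Each point where the total transform does not have normal crossings contributes its local zeta function. By Varchenko \cite{Va}, a Newton non-degenerate germ in the variables $(\sigma,z)$, divisible by $z$ and with a vertex $z^e$ in its Newton polygon, has zeta function
\begin{equation}\label{eq:Varchenko}
(1-t^e)\prod(1-t^{m})^{-\ell}.
\end{equation}
Here the product runs over the compact edges, $\ell$ is the lattice length of the edge, and $m$ is its degree for the primitive normal vector.

\subsection{The log canonical threshold}\label{ssec:lct}

We normalize the spectrum of a surface singularity to lie in $(-1,2)$, as in \cite{ACR}. If $\alpha_1$ is the smallest spectral number of $F$, the log canonical threshold is $\lct(F)=\min\{1,\alpha_1+1\}$, see \cite[\S9]{Ko}.

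The threshold does not increase under restriction to a smooth subvariety, and $\lct(F+F')\leq\lct(F)+\lct(F')$ \cite[\S2]{DK}. Suppose that $F$ has order $d$ for positive weights with sum $a$. Then $\lct(F)\leq a/d$, with equality if the initial form of $F$ has threshold at least $a/d$ at every point other than the origin \cite[8.13 and 8.14]{Ko}.

\section{Cyclic covers branched along plane curves}\label{sec:covers}

In this section we reduce the construction of the examples to that of functions on one surface with isomorphic embedded resolution graphs. Then we give a criterion for such an isomorphism.

\subsection{The cover as a hypersurface}

Let $G\in\CC[y,z,w]$ define an isolated singularity $S$, and let $g\in\CC[y,z]$ vanish at the origin. Set
\begin{equation}\label{eq:fKF}
f=(w-g)|_S,\qquad K=G(y,z,g),\qquad F=G(y,z,g+x^n).
\end{equation}
Thus $K\in\CC[y,z]$ is the equation of $\{f=0\}$ as a plane curve.

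\begin{proposition}\label{prop:cover}
Suppose that the link of $S$ is a rational homology sphere, that $\{f=0\}$ is reduced and that $\Gamma(S,f)$ has a node. Let $n$ be a prime which does not divide the multiplicity of any node. Then:
\begin{enumerate}
\item\label{it:link} $F$ defines an isolated singularity whose link is a rational homology sphere, and its resolution graph depends only on $\Gamma(S,f)$ and $n$.
\item\label{it:zeta} $\zeta_F\equiv\zeta_K \bmod t^n$.
\item\label{it:lct} $\lct(K)\leq\lct(F)\leq\lct(K)+1/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Setting $w=g+x^n$ identifies $\{F=0\}$ with $\{x^n=f\}\subset\CC\times S$. This surface is smooth outside the origin, because $S$ and $\{f=0\}$ are. Hence $F$ has an isolated singularity and Theorem~\ref{th:graphcover} applies.

At a vertex $v$ of valency $2$ with neighbours $v',v''$, the number $m_v$ divides $m_{v'}+m_{v''}$. So the greatest common divisor of adjacent multiplicities is constant along a chain. Every maximal chain has a node at one end, hence $\gcd(m_v,m_{v'},n)=1$ for all edges and arrows. Therefore each vertex and each edge is covered once, and the new graph is a tree. The genus formula becomes
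\begin{equation*}
2-2\gamma=(2-\delta_v)\gcd(m_v,n)+\delta_v.
\end{equation*}
This gives $\gamma=0$ if $\delta_v\geq2$. If $\delta_v=1$, then $m_v$ divides the adjacent multiplicity, so $\gcd(m_v,n)=1$ and again $\gamma=0$. This proves \eqref{it:link}.

We have $F-K\in(x^n)$. Thus, for $k<n$ the set in \eqref{eq:DL} for $F$ is the product of $\CC^k$ with the set for $K$, which proves \eqref{it:zeta}. Statement \eqref{it:lct} follows from Subsection~\ref{ssec:lct}, since $F|_{x=0}=K$ and $\lct(F-K)\leq1/n$.
\end{proof}

\subsection{Weighted blow-ups}

Fix positive weights for $y,z,w$ and let $G_0$ be the initial form of a polynomial $G$. Let $\widehat S$ be the strict transform of $S=\{G=0\}$ under the weighted blow-up. Its exceptional curve is the curve $C=\{G_0=0\}$ in the weighted projective plane.

\begin{lemma}\label{lem:QHS}
Suppose that $G_0$ is reduced and that the normalization of $C$ is a bijection $\PP^1\to C$. Suppose also that $\widehat S$ is normal along $C$, and that the links of its singular points on $C$ are rational homology spheres. Then $G$ has an isolated singularity whose link is a rational homology sphere.
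\end{lemma}

\begin{proof}
The germ $G$ is reduced, and $\widehat S$ has isolated singularities near the compact curve $C$, so the singularity of $G$ is isolated. Take a good resolution of the pair $(\widehat S,C)$. Over each point which is modified we get a tree of rational curves. The strict transform of $C$ meets this tree once, since $C$ is locally irreducible. Hence the whole exceptional divisor is a tree of rational curves.
\end{proof}

\subsection{Permuting singular points}

Let $S'\to S$ be a proper modification, with $S'$ normal, which is an isomorphism outside the origin. Let $E$ be its reduced exceptional curve and let $C$ be a component of $E$.

\begin{definition}
Let $p\in C$ be a smooth point of $S'$ and of $E$, and let $a\geq1$. A function $f$ has \emph{type $a$} at $p$ if, in local coordinates with $C=\{\tau=0\}$,
\begin{equation*}
f=\tau^\delta(u_1\sigma^2+u_2\tau^a),
\end{equation*}
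where $u_1,u_2$ are units and $\delta$ is the order of $f$ along $C$.
\end{definition}

\begin{lemma}\label{lem:exchange}
Let $f,f'$ be functions on $S$ with the same order along every component of $E$. Suppose that each point of $E$ on the strict transform of $\{f=0\}$ or of $\{f'=0\}$ is a smooth point of $S'$ and of $E$, and is of one of the following kinds:
\begin{enumerate}
\item both strict transforms pass through it and are reduced, smooth and transversal to $E$ there;
\item it lies on $C$, and both $f$ and $f'$ have a type there.
\end{enumerate}
If the types of $f'$ are a permutation of the types of $f$, then both zero loci are reduced and $\Gamma(S,f)\cong\Gamma(S,f')$ for suitable embedded resolutions.
\end{lemma}

\begin{proof}
Away from the strict transforms $f/f'$ is a unit, because $S'$ is normal. There we use the same resolution of $(S',E)$ for both functions, and we get the same multiplicities. A point of the first kind gives the same arrow in both graphs.

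At a point of type $a$ we can rescale $\sigma$ so that the function is a unit times $\tau^\delta(\sigma^2+\tau^a)$. Its minimal embedded resolution attaches a decorated tree to the vertex of $C$ and lowers the self-intersection of $C$. Both effects depend only on $\delta$ and $a$, and not on the position of the point on $C$.
\end{proof}

\section{The link does not determine the multiplicity}\label{sec:mult}

In this section we construct one surface $S$ and two functions on it to which Lemma~\ref{lem:exchange} applies, and whose zero loci have different multiplicities as plane curves. Throughout, $b\geq4$ is an even integer.

\subsection{The surface}

Set $M=3b^2+5b+3$ and
\begin{equation}\label{eq:G}
G=(z^3-yw)^{b+1}-z^4w^b+w^{b+5}+y^M.
\end{equation}
We give $(y,z,w)$ the weights $(1,b,3b-1)$. The initial form is $G_0=(z^3-yw)^{b+1}-z^4w^b$, of degree $3b(b+1)$. The degrees of $y^M$ and $w^{b+5}$ exceed this by $2b+3$ and $11b-5$ respectively.

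\begin{lemma}\label{lem:S}
The polynomial $G$ defines an isolated singularity $S$ whose link is a rational homology sphere.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:QHS}. The curve $C$ meets the coordinate lines only at
\begin{equation*}
Q=[1:0:0],\qquad V=[0:0:1],\qquad I=[0:1:1].
\end{equation*}
Here $I$ is the only point with $y=0$ and $z^{3b-1}=w^b$, because $\gcd(b,3b-1)=1$.

\emph{The first chart.} Put $(y,z,w)=(\tau,\tau^bZ,\tau^{3b-1}W)$. The equation of $\widehat S$ is
\begin{equation}\label{eq:chart1}
(Z^3-W)^{b+1}-Z^4W^b+\tau^{2b+3}+\tau^{11b-5}W^{b+5}=0.
\end{equation}
Where $ZW\neq0$ we replace the coordinate $W$ by $s=Z^3/W$. The first two terms become $W^{b+1}\bigl((s-1)^{b+1}-sZ\bigr)$. Hence along this part of $C$ the surface $\widehat S$ is smooth, with coordinates $(s,\tau)$, and
\begin{equation}\label{eq:Z}
Z=\frac{(s-1)^{b+1}}{s}+O(\tau^{2b+3}),\qquad s\in\CC\setminus\{0,1\}.
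\end{equation}
In particular $G_0$ is reduced and irreducible, and $C$ is rational. The three points $0,1,\infty$ of the normalization map onto $Q,V,I$, so the normalization is bijective.

At $Q$ we take $U=Z^3-W$ as a coordinate. Since $1/(b+1)>3/(3b+4)$, equation \eqref{eq:chart1} is
\begin{equation*}
U^{b+1}-Z^{3b+4}+\tau^{2b+3}
\end{equation*}
plus terms of higher weighted degree. The three exponents are pairwise coprime. So $Q$ is an isolated singularity whose link is an integral homology sphere.

\emph{The second chart.} Put $(y,z,w)=(\tau Y,\tau^b,\tau^{3b-1}W)$. The cyclic group of order $b$ of this chart acts freely where $W\neq0$, so these are local coordinates at $I$. The equation is $(1-YW)^{b+1}-W^b+O(\tau)=0$. Thus $\widehat S$ and $C$ are smooth at $I$, and $(Y,\tau)$ are coordinates on $\widehat S$.

\emph{The third chart.} Put $(y,z,w)=(\tau Y,\tau^bZ,\tau^{3b-1})$ and $U=Z^3-Y$. The germ $(\widehat S,V)$ is the quotient, by a cyclic group of order $3b-1$, of
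\begin{equation*}
U^{b+1}-Z^4+\tau^{11b-5}+\tau^{2b+3}(Z^3-U)^M=0.
\end{equation*}
The last term has higher weighted degree than the first three. Since $b$ is even and $11b-5=11(b+1)-16$, the exponents $b+1$, $4$, $11b-5$ are pairwise coprime. Hence $(\widehat S,V)$ is normal and its link is a finite quotient of a homology sphere, so it is a rational homology sphere.
\end{proof}

\subsection{The two functions}

The function $(s-1)^{b+1}/s$ has exactly one critical point in $\CC\setminus\{0,1\}$, namely $s=-1/b$, and it is non-degenerate. We denote the corresponding point of $C$ by $P$. The critical value is
\begin{equation*}
c=(b+1)^{b+1}/b^b.
\end{equation*}
Set
\begin{equation}\label{eq:g12}
g_1=(z-cy^b)(y^2+z),\qquad g_2=(z-cy^b)y^2+y^{2b},
\end{equation}
and define $f_j$, $K_j$ and $F_j$ from $g_j$ as in \eqref{eq:fKF}.

\begin{proposition}\label{prop:same}
The zero loci of $f_1$ and $f_2$ are reduced, and $\Gamma(S,f_1)\cong\Gamma(S,f_2)$ for suitable embedded resolutions.
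\end{proposition}

\begin{proof}
Both polynomials $w-g_j$ have initial form $-y^2(z-cy^b)$. So both $f_j$ have order $b+2$ along $C$, and their strict transforms meet $C$ only at the zeros of this form. These are $I$, $V$, $P$ and the $b-1$ simple roots of $(s-1)^{b+1}=cs$. At the simple roots both strict transforms are smooth and transversal to $C$. We consider the other three points in turn.

\emph{The point $I$.} In the second chart we have
\begin{align*}
f_1&=\tau^{b+2}\bigl[\tau^{2b-3}W-(1-cY^b)(Y^2+\tau^{b-2})\bigr],\\
f_2&=\tau^{b+2}\bigl[\tau^{2b-3}W-Y^2(1-cY^b+\tau^{b-2}Y^{2b-2})\bigr].
\end{align*}
Since $W$ is a unit, $f_1$ has type $b-2$ and $f_2$ has type $2b-3$.

\emph{The point $P$.} In the first chart we have
\begin{align*}
f_1&=\tau^{b+2}\bigl[\tau^{2b-3}W-(Z-c)(1+\tau^{b-2}Z)\bigr],\\
f_2&=\tau^{b+2}\bigl[\tau^{2b-3}W-(Z-c)-\tau^{b-2}\bigr].
\end{align*}
By \eqref{eq:Z} there is a local coordinate $\sigma=\sigma(s)$ with $Z-c=\sigma^2+O(\tau^{2b+3})$. Again $W$ is a unit. Thus $f_1$ has type $2b-3$ and $f_2$ has type $b-2$. The types are collected in Table~\ref{tb:types}.

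\begin{table}[h]
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|c|c|}\hline
 & type at $I$ & type at $P$\\\hline
$f_1$ & $b-2$ & $2b-3$\\\hline
$f_2$ & $2b-3$ & $b-2$\\\hline
\end{tabular}
\caption{Types of $f_1$ and $f_2$}\label{tb:types}
\end{table}

\emph{The point $V$.} We make a second toric blow-up, along the ray of the weights $(3,b+3,b+9)$ for $(y,z,w)$. In the coordinates $(Y,Z,\tau)$ of the third chart these weights are proportional to
\begin{equation*}
\bigl(4(2b-3),\ (b+1)(2b-3),\ b+9\bigr).
\end{equation*}
They are positive, so only the point $V$ is modified. Let $S'$ be the strict transform of $\widehat S$.

For the new weights, $(yw)^{b+1}$ and $z^4w^b$ have degree $b^2+13b+12$, and the other monomials of $G$ have higher degree. The monomials $w$ and $y^2z$ have degree $b+9$. The other monomials of $g_1$ and $g_2$ have higher degree; for $z^2$ this is the inequality $2b+6>b+9$, which holds because $b\geq4$. Hence the initial form of $G$ is $-w^b(y^{b+1}w+z^4)$, and that of $w-g_j$ is $w-y^2z$ for both $j$.

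The new exceptional divisor is a toric surface with homogeneous coordinates $[Y:Z:\tau]$. It meets $S'$ along the curve $D=\{Y^{b+1}+Z^4=0\}$. For both $j$, it meets the strict transform of $\{w=g_j\}$ along the curve $\{Y^2Z=\tau^{2b-3}\}$. These two curves have no common point with $YZ\tau=0$. Along the open orbit $YZ\tau\neq0$ the ambient toric variety is smooth. There the two curves are translates of different subtori, so they are smooth and transversal. Therefore $f_1$ and $f_2$ have the same order along $D$, and their strict transforms meet $D$ transversally, at the same smooth points of $S'$ and of $C\cup D$.

The proposition now follows from Lemma~\ref{lem:exchange} applied to $S'\to S$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:mult}
Let $b\geq4$ be even, and let $G$, $g_1$, $g_2$ be given by \eqref{eq:G} and \eqref{eq:g12}. For every sufficiently large prime $n$, the polynomials $F_j=G(y,z,g_j+x^n)$, $j=1,2$, define isolated singularities in $\CC^3$ with the following properties.
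\begin{enumerate}
\item\label{it:m1} They have the same resolution graph, and their common link is a rational homology sphere.
\item\label{it:m2} Their multiplicities are $2b+4$ and $3b+3$ respectively.
\item\label{it:m3} They have different spectra, equivariant Hodge numbers and embedded topological types.
\item\label{it:m4} If $b\geq6$, they have different log canonical thresholds, hence different smallest spectral numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
The vertex of $C$ is a node. So \eqref{it:m1} follows from Lemma~\ref{lem:S} and Propositions~\ref{prop:same} and~\ref{prop:cover}.

Let $n\geq4$. For the usual degree, $g_1+x^n$ has initial form $z^2$. Substituting it for $w$, the four terms of \eqref{eq:G} get orders $3b+3$, $2b+4$, $2b+10$ and $M$. Hence $F_1$ has initial form $-z^{2b+4}$. Likewise $g_2+x^n$ has initial form $y^2z$, and the orders are $3b+3$, $3b+4$, $3b+15$ and $M$. Hence $F_2$ has initial form $z^{3b+3}$. This proves \eqref{it:m2}.

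Take $k=2b+4$ in \eqref{eq:DL}. For $F_2$ the set of jets is empty. For $F_1$ it is the product of $\{-z^k=1\}\subset\CC$ with an affine space. Thus $\Lambda_k(F_2)=0$ and $\Lambda_k(F_1)=k$, and \eqref{it:m3} follows from Remark~\ref{rem:zeta}.

For the weights $(1,2)$ of $(y,z)$, the polynomial $g_1$ has initial form $z(z+y^2)$. Since $4b+8<5b+5$, the initial form of $K_1$ is $-z^{b+4}(z+y^2)^b$, of degree $4b+8$. Outside the origin its threshold is at least $1/(b+4)\geq3/(4b+8)$. For the weights $(2b-1,2b)$, the polynomial $g_2$ has order $6b-2$, so $K_2$ has order at least $6b(b+1)$. By Subsection~\ref{ssec:lct},
\begin{equation*}
\lct(K_1)=\frac{3}{4b+8},\qquad \lct(K_2)\leq\frac{4b-1}{6b(b+1)}.
\end{equation*}
Now $18b(b+1)-(4b-1)(4b+8)=2(b-1)(b-4)$. Hence $\lct(K_1)>\lct(K_2)$ for $b\geq6$. By Proposition~\ref{prop:cover}\eqref{it:lct}, $\lct(F_1)>\lct(F_2)$ for large $n$.
\end{proof}

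\begin{example}
The proof of \eqref{it:m1}--\eqref{it:m3} works for any prime $n\geq5$ which does not divide the multiplicity of a node. Take $b=4$. The curves $C$ and $D$ have multiplicities $6$ and $13$. The points of types $2$ and $5$ give nodes of multiplicities $8$ and $22$.

There are two more nodes. They are the exceptional curves of the weighted blow-ups given by the Brieskorn equations at $Q$ and $V$ in Lemma~\ref{lem:S}, after which only chains remain to be inserted. At $Q$ the function is a unit times $\tau^6$, so the multiplicity is $6\cdot5\cdot16$. At $V$ the weights of $(y,z,w)$ are $(16,25,20)$, so the multiplicity is $20$. None of these numbers is divisible by $7$, and $n=7$ gives the pair \eqref{eq:example}.
\end{example}

\section{Links with many spectra}\label{sec:many}

In this section we apply Lemma~\ref{lem:exchange} with $r+1$ points in place of two, where $r\geq1$ is arbitrary. We distinguish the resulting plane curves by their zeta functions.

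\subsection{The surface and the functions}

Let $R(s)=s^{r+1}-(r+1)s$. Its roots are simple. Its critical points $s_1,\dots,s_r$ are the $r$-th roots of unity, and they are non-degenerate. The critical values $c_j=-rs_j$ are distinct and non-zero. We put $s_0=c_0=0$.

Set $d=(r+1)(r+3)$ and
\begin{equation*}
G=w^{r+1}-(r+1)wz^{r(r+3)}-yz^{d-1}+y^{d+1},
\end{equation*}
and give $(y,z,w)$ the weights $(1,1,r+3)$. In the chart $y=zu$, $w=z^{r+3}s$ we have
\begin{equation}\label{eq:chartB}
G=z^d\bigl(R(s)-u+zu^{d+1}\bigr).
\end{equation}
So in this chart $C$ is the affine line $u=R(s)$, and $\widehat S$ is smooth along it, with coordinates $(s,z)$. The only other point of $C$ is $Q=[1:0:0]$, where $\widehat S$ is smooth because of the term $y^{d+1}$. By Lemma~\ref{lem:QHS}, $S=\{G=0\}$ is an isolated singularity whose link is a rational homology sphere.

Let $p(u)=u^2\prod_{j=1}^r(u-c_j)$. Given $\psi\in\CC[u,z]$ of degree at most $r$ in $u$, consider the polynomial
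\begin{equation*}
g=z^{r+2}p(y/z)+z^{r+3}\psi(y/z,z),
\end{equation*}
and define $f$, $K$ and $F$ by \eqref{eq:fKF}. In the chart,
\begin{equation*}
f=-z^{r+2}\varphi,\qquad \varphi=p(u)+z\bigl(\psi(u,z)-s\bigr).
\end{equation*}
The strict transform of $\{f=0\}$ misses $Q$ and meets $C$ at the roots of $p(R(s))$. These roots are simple, except for double roots at $s_0,\dots,s_r$ and at the $r$ non-zero roots of $R$.

\begin{lemma}\label{lem:psi}
Given integers $a_0,\dots,a_r\geq2$, there is $\psi$ with $\psi(0,0)=0$ such that $f$ has type $a_j$ at $s_j$ for $0\leq j\leq r$, and type $1$ at the non-zero roots of $R$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, near $s_j$ we can write $\varphi=\sigma^2+v_j(z)$ on $\widehat S$. Here $v_j(z)$ is the critical value of $\varphi$ for fixed $z$, and $v_j(0)=0$. Adding $z^e\ell(u)$ to $\psi$, with $e\geq0$, changes $v_j$ by $\ell(c_j)z^{e+1}+O(z^{e+2})$. A polynomial $\ell$ of degree at most $r$ can take arbitrary values at $c_0,\dots,c_r$. Hence, treating $e=0,1,2,\dots$ in turn, after finitely many steps we get $v_j=z^{a_j}+O(z^{a_j+1})$ for all $j$.

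At a root $\rho$ of $R$ the critical value is $(\psi(0,0)-\rho)z+O(z^2)$. For $\rho=0$, the condition $a_0\geq2$ gives $\psi(0,0)=0$. So the type at every other root is $1$.
\end{proof}

\subsection{The zeta function of the branch curve}

\begin{proposition}\label{prop:zetaK}
Let $a_0,\dots,a_r\geq3$ be odd, and choose $\psi$ as in Lemma~\ref{lem:psi}. Then
\begin{equation*}
\zeta_K(t)=\zeta_0(t)\,\frac{1+t^{d+a_0}}{1+t^{d+a_0-1}}\,\prod_{j=0}^r\frac{1}{1+t^{d+a_j}},
\end{equation*}
where $\zeta_0(t)=(1-t^{d-r-1})^{1-r}(1-t^d)^{r(1-r)}(1-t^{2d})^{-r}$.
\end{proposition}

\begin{proof}
The initial form of $K$ is $(z^{r+2}p(y/z))^{r+1}$, of degree $d-r-1$. Blow up the origin of the plane. In the coordinates $(u,z)$ the function $K$ is given by \eqref{eq:chartB} with $s=p(u)/z+\psi(u,z)$. The strict transform meets the exceptional line at $u=c_0,\dots,c_r$, so this line contributes $(1-t^{d-r-1})^{1-r}$.

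\emph{The point $u=c_j$, $j\geq1$.} We blow up again. Since $p'(c_j)\neq0$, the functions $(s,z)$ are coordinates along the new exceptional line, outside its intersection $s=\infty$ with the first one. We have $K=z^d(R(s)-c_j+O(z))$. The strict transform has multiplicity $r+1$ before this blow-up, so it meets the new line only at the roots of $R(s)-c_j$. These are $s_j$ and $r-1$ simple roots.

Near $s_j$, both $\widehat S$ and the surface $\{\varphi=0\}$ are graphs over the $(s,z)$-plane. Hence their intersection has the same equation on both, up to a unit. So $K$ is a unit times $z^d(\sigma^2+z^{a_j})$ for a suitable coordinate $\sigma$. By \eqref{eq:Varchenko}, the total contribution of $u=c_j$ is
\begin{equation*}
(1-t^d)^{1-r}\,\frac{1-t^{d+a_j}}{1-t^{2(d+a_j)}}=\frac{(1-t^d)^{1-r}}{1+t^{d+a_j}}.
\end{equation*}

\emph{The point $u=0$.} Near $(u,z)=(0,0)$ we factor
\begin{equation*}
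R(s)-u+zu^{d+1}=\prod_{R(\rho)=0}\bigl(s-\theta_\rho(u,z)\bigr),\qquad \theta_\rho(0,0)=\rho.
\end{equation*}
Then $K=z^{d-r-1}\prod_\rho\bigl(p(u)+z(\psi-\theta_\rho)\bigr)$. The factor indexed by $\rho$ is the function $\varphi$ on the sheet $s=\theta_\rho$ of $\widehat S$.

For $\rho=0$ this factor is $\sigma^2+v_0(z)$, where $v_0$ has order $a_0$ and $\sigma(u,0)^2=p(u)$. In the coordinates $(\sigma,z)$, every other factor is $\sigma^2-\rho z$ plus terms of higher degree for the weights $(1,2)$. Since the roots $\rho$ are distinct, $K$ is Newton non-degenerate in these coordinates. Its polygon has the vertex $z^{d-1+a_0}$ and two edges. One has normal $(1,2)$, degree $2d$ and length $r$. The other has normal $(a_0,2)$, degree $2(d-1+a_0)$ and length $1$. By \eqref{eq:Varchenko} the contribution is
\begin{equation*}
\frac{(1-t^{2d})^{-r}}{1+t^{d+a_0-1}}.
\end{equation*}
Multiplying all the contributions gives the formula.
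\end{proof}

\begin{theorem}\label{th:many}
For every $r\geq1$ there are $r+1$ isolated hypersurface singularities in $\CC^3$ with the same resolution graph, whose common link is a rational homology sphere, and whose spectra and embedded topological types are pairwise different.
\end{theorem}

\begin{proof}
Choose $r+1$ orderings $(a_0,\dots,a_r)$ of the numbers $3,5,\dots,2r+3$, one for each value of $a_0$. For each of them choose $\psi$ by Lemma~\ref{lem:psi}. By Lemma~\ref{lem:exchange} the resulting graphs $\Gamma(S,f)$ are isomorphic, and the vertex of $C$ is a node. Take a prime $n>d+2r+2$ larger than all their multiplicities. By Proposition~\ref{prop:cover}, the $r+1$ polynomials $F$ define isolated singularities with the same resolution graph and a rational homology sphere link.

In Proposition~\ref{prop:zetaK}, the only factor which depends on the ordering is
\begin{equation*}
\frac{1+t^{d+a_0}}{1+t^{d+a_0-1}}=1-t^{d+a_0-1}+\cdots.
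\end{equation*}
Thus the series $\zeta_K$ are pairwise different modulo $t^n$. By Proposition~\ref{prop:cover}\eqref{it:zeta} so are the series $\zeta_F$, and we conclude by Remark~\ref{rem:zeta}.
\end{proof}

\section{Applications to Cheeger-Chern-Simons numbers}\label{sec:ccs}

In this last section we return to the question raised by \cite{ACR}, and we describe the limits of our examples.

A representation $\rho\colon\pi_1(L)\to\mathrm{GL}(N,\CC)$ has Cheeger-Chern-Simons classes $\widehat c_{\rho,k}\in H^{2k-1}(L;\CC/\ZZ)$, $k=1,2$. Their values on homology classes are the \emph{CCS-numbers} of $\rho$. The recipe of \cite[Theorem~6.8]{ACR} combines these numbers with the coefficients of the fundamental cycle of the minimal resolution. For rational double points of types $D$ and $E$, it obtains the smallest spectral number from a second CCS-number.

\begin{corollary}
For isolated hypersurface singularities in $\CC^3$ with rational homology sphere link, the CCS-numbers of all representations of the local fundamental group, together with the resolution graph and the fundamental cycle, do not determine the spectrum. They do not even determine the smallest spectral number, and there is no bound on the number of spectra compatible with the same data.
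\end{corollary}

\begin{proof}
An isomorphism of resolution graphs identifies the fundamental cycles. By plumbing, it also gives an orientation preserving diffeomorphism $\phi\colon L\to L'$ of the links. By naturality, $\widehat c_{\rho\circ\phi_*,k}(\nu)=\widehat c_{\rho,k}(\phi_*\nu)$ for every representation $\rho$ of $\pi_1(L')$ and every $\nu\in H_{2k-1}(L;\ZZ)$. Now apply Theorems~\ref{th:mult} and~\ref{th:many}.
\end{proof}

\begin{remark}
The \emph{topological spectrum} defined in \cite{ACR} selects representations using the analytic structure of the singularity. The corollary makes no assertion about it.
\end{remark}

\begin{remark}
Within each of our families the Milnor number does not change. Indeed, computing the Jacobian ideal of $G$ in the coordinates $(y,z,w-g)$ gives
\begin{equation*}
\mu(F)=n\mu(G)+(n-1)\mu(K).
\end{equation*}
Moreover, $1-\mu(K)$ is the Euler characteristic of the Milnor fibre of $f$ on $S$, which is determined by $\Gamma(S,f)$. By Laufer's formula \cite{La1} the geometric genus does not change either.

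Thus we do not decide whether a rational homology sphere link determines the geometric genus of a hypersurface (see \cite{NS}). Nor do we decide the conjecture of Mendris and N\'emethi for integral homology spheres. Finally, our pairs have different embedded topological types, so they do not settle Zariski's multiplicity question in $\CC^3$. A negative answer in $\CC^4$ is given in the preprint \cite{OA}.
\end{remark}

\end{document}
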